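\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\fqH}{R^{\Lambda_0}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}

\begin{document}

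\title[Finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$]
{Derived equivalence classes of finite quiver \\ Hecke algebras of type $D^{(2)}_{\ell+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Chuang-Kessar type theorem for the finite quiver Hecke algebras $\fqH(\beta)$ of affine type $D^{(2)}_{\ell+1}$. In characteristic $0$, or in odd characteristic greater than $k/2$, every such algebra of weight $k$ is derived equivalent to an algebra $W_k$ which we give by generators and relations. It is built from the $q$-Schur algebra at $q=-1$, symmetric groups and a Brauer graph algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Finite quiver Hecke algebras $\fqH(\beta)$ categorify the basic representation of an affine Kac-Moody algebra, and in type $A^{(1)}_\ell$ they include the blocks of symmetric groups and of their Hecke algebras. Ariki and Park \cite{AP14, AP16} asked which parts of the classical block theory survive in other affine types. In type $D^{(2)}_{\ell+1}$, write $\Lambda_0-\beta=\kappa-k\delta$ with $\kappa\in\weyl\Lambda_0$, and call $k$ the weight of $\fqH(\beta)$. They computed the basic algebras of $\fqH(\delta)$ and $\fqH(2\delta)$, and proved that $\fqH(\beta)$ is wild for $k\ge3$. In the wild case we cannot hope to classify modules, but we may still ask what the algebras are.

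For symmetric groups this question has a celebrated answer. Blocks of the same weight are derived equivalent \cite{CR}, and Chuang and Kessar \cite{CK} showed that certain blocks of weight $k$, the RoCK blocks, are Morita equivalent to the wreath product of the weight one block with $\mathfrak{S}_k$, provided that $k$ is less than the characteristic. Evseev \cite{Ev} proved this for Hecke algebras, and Evseev and Kleshchev \cite{EK} proved Turner's conjecture \cite{Tu}, which removes the restriction on $k$. Kleshchev and Livesey \cite{KLi} found a wreath product description for quiver Hecke superalgebras of type $A^{(2)}_{2\ell}$. In type $D^{(2)}_{\ell+1}$ we have graded dimension formulas \cite{OP} and sandwich cellular bases \cite{MT}, but, as far as we know, no description of the wild algebras has been proposed. The wreath product is the wrong answer here, since $\fqH(\delta)=\bR[x]/(x^2)$ for every $\ell$ while $\fqH(2\delta)$ has $\ell+1$ simple modules.

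In this paper we give the answer for all $k$. We define a non-negatively graded algebra $W_k$ in Definition \ref{Def: W}, and prove in Theorem \ref{main theorem} that a RoCK block of weight $k$ is Morita equivalent to $W_k$. Hence every $\fqH(\beta)$ of weight $k$ is derived equivalent to $W_k$. In place of $\bR\mathfrak{S}_k$, the degree zero part of $W_k$ is Morita equivalent to
$$\bigoplus_{a+2(b_1+\cdots+b_{\ell-1})=k} S_{-1}(a,a)\otimes\bR\mathfrak{S}_{b_1}\otimes\cdots\otimes\bR\mathfrak{S}_{b_{\ell-1}},$$
where $S_{-1}(a,a)$ is the $q$-Schur algebra at $q=-1$. The other generators are a square-zero element and zigzag arrows, and one pair of these arrows joins the quantum factor to a classical one. As in the theorem of Chuang and Kessar, there is a condition on the characteristic $p$: we need $p=0$, or $p$ odd and $2p>k$. For smaller odd $p$ we identify $W_k$ with the endomorphism algebra of a projective module which is not a generator. We do not treat $p=2$.

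Passing to a semicuspidal quotient, applying the Mackey theorem and comparing dimensions is the strategy of \cite{Ev, KM, EK}, and our residue sequences are analogues of the Gelfand-Graev words of \cite{EK, KLi}. For a quantum version of imaginary Schur-Weyl duality in the untwisted setting, see Murata \cite{Mu}. The new difficulty is that strands of weights $\delta$ and $2\delta$ interact. We do not compute their crossings. Instead, we show that the dimension formula forces the Hecke relation at $q=-1$, and then we transport the resulting braiding along the Dynkin diagram.

In \S1 we define $W_k$, and in \S2 we collect known results on quiver Hecke algebras. In \S3 we bound the dimension of $W_k$ and compute the corresponding dimension for a RoCK block. In \S4 we construct the generators and verify most of the relations. The main theorem is proved in \S5.

\section{Preliminaries}

Throughout, $\ell\ge2$, $h=2\ell+2$, and $\bR$ is an algebraically closed field of characteristic $p\ne2$. The space of morphisms $X\to Y$ in a category $\cC$ is written $\cC(X,Y)$.

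\subsection{Cartan datum}
Let $\g$ be the Kac-Moody algebra of type $D^{(2)}_{\ell+1}$, with index set $I=\{0,\dots,\ell\}$, root lattice $\rlQ$ and Weyl group $\weyl$. We have $(\alpha_i|\alpha_i)=2d_i$, where $(d_0,\dots,d_\ell)=(1,2,\dots,2,1)$, and $(\alpha_i|\alpha_{i+1})=-2$. The null root is $\delta=\sum_i\alpha_i$, and $(\Lambda_0|\delta)=1$. The roots $\ep_r=\alpha_r+\cdots+\alpha_\ell$ $(1\le r\le\ell)$ are orthogonal, with $(\ep_r|\ep_r)=2$.

The weights of $V=V(\Lambda_0)$ are the elements $\kappa-k\delta$ with $\kappa\in\weyl\Lambda_0$ and $k\ge0$. They are exactly the $\xi\in\Lambda_0+\rlQ$ with $(\xi|\xi)\le(\Lambda_0|\Lambda_0)$, and
\begin{equation}\label{Eq: mult}
\sum_{k\ge0}(\dim V_{\kappa-k\delta})z^k=\prod_{n\ge1}(1-z^n)^{-1}(1-z^{2n})^{-(\ell-1)}.
\end{equation}
See \cite[\S12.6, Prop.12.13]{Kac}.

\subsection{Shifted Young diagrams}
We identify shifted Young diagrams with strict partitions. The residues in each row repeat the pattern $0,1,\dots,\ell,\ell,\dots,1,0$, and $\wt(\lambda)$ is $\Lambda_0$ minus the sum of the simple roots given by the residues of $\lambda$. If $m_r$ is the number of parts congruent to $r$ modulo $h$, then
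\begin{equation}\label{Eq: wt}
\wt(\lambda)\equiv\Lambda_0+\sum_{r=1}^\ell(m_r-m_{-r})\ep_r \pmod{\Z\delta}.
\end{equation}
Let $n(\lambda)$ be the number of boxes of residue $0$ or $\ell$ minus the number of rows. Let $K(\lambda,\nu)$ be the number of standard tableaux of shape $\lambda$ with residue sequence $\nu$. We use the same notation for skew shapes.

\subsection{The Schur category at $q=-1$}
We take \emph{letters} $s,t_1,\dots,t_\ell$ of \emph{sizes} $|s|=1$ and $|t_j|=2$, and put $t=t_\ell$. The letters $s,t$ are \emph{short} and the others are \emph{long}. The size of a word is the sum of the sizes of its letters. For words $X=X_1X_2\cdots$ and $Y=Y_1Y_2\cdots$, let $\Mat(X,Y)$ be the set of non-negative integer matrices with row sums $|X_1|,|X_2|,\dots$ and column sums $|Y_1|,|Y_2|,\dots$.

Let $H_n$ be the Hecke algebra of $\mathfrak{S}_n$ with quadratic relations $(T_r+1)^2=0$. A word $X$ of size $n$ in short letters defines a parabolic subalgebra $H_X$, on whose one-dimensional module the generators act by $-1$. Let $M_X=\bR\otimes_{H_X}H_n$. Setting $\cS(X,Y)=\Hom_{H_n}(M_X,M_Y)$, we obtain a strict monoidal category $\cS$ with $\cS(s^n,s^n)=H_n$. It contains the \emph{merge} $\mu:ss\to t$ and the \emph{split} $\sigma:t\to ss$, with $\sigma\mu=1+T_1$ and $\mu\sigma=0$. Let $\mu_X:s^n\to X$ be the tensor product of merges and identities. The category $\cS$ has a braiding $\tau$, determined by
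\begin{equation}\label{Eq: braiding}
\tau_{X,Y}\,\mu_{XY}=\mu_{YX}T_w,
\end{equation}
where $w$ interchanges the two blocks. The standard basis of $\cS(X,Y)$ \cite{DJ} is indexed by $\Mat(X,Y)$. The basis element for a matrix splits each $t$ whose row contains two entries $1$, applies a positive permutation braid, and then merges.

Let $\cP$ be the monoidal category obtained from $\cS$ by adjoining the long letters $L$ and crossings $\tau_{L,Y}$, $\tau_{Y,L}$, for all letters $Y$, subject to the following relations.
\begin{itemize}
\item[(P1)] $\tau_{L,Y}$ and $\tau_{Y,L}$ are mutually inverse.
\item[(P2)] $\tau_{L,-}$ is natural with respect to the morphisms of $\cS$.
\item[(P3)] The braid relation holds for any three letters.
\end{itemize}
Here a crossing of words is the product of the crossings of their letters. Thus $\cP$ is braided, and $\cP(X,Y)$ is the tensor product of the space $\cS$ for the subwords of short letters with the span of the bijections which match the long letters of $X$ with equal letters of $Y$. It has a standard basis as above.

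\subsection{The algebra $W_k$}
\begin{defn}\label{Def: W}
Let $\cA$ be the graded monoidal category obtained from $\cP$, placed in degree $0$, by adjoining morphisms of degree $2$
$$u:s\to s,\qquad a_j:t_{j+1}\to t_j,\qquad b_j:t_j\to t_{j+1}\qquad(1\le j\le\ell-1)$$
subject to the following relations, for all letters $Y$.
\begin{itemize}
\item[(A1)] $1_Y\otimes u=(-1)^{|Y|}\,\tau_{s,Y}(u\otimes1_Y)\tau_{Y,s}$.
\item[(A2)] $\tau(e\otimes1_Y)=(1_Y\otimes e)\tau$ and $\tau(1_Y\otimes e)=(e\otimes1_Y)\tau$, for $e=a_j,b_j$.
\item[(A3)] $a_{\ell-1}\mu=0$ and $\sigma b_{\ell-1}=0$.
\end{itemize}
Let $\cW$ be the quotient of the linear category $\cA$ obtained by imposing
\begin{equation}\label{Eq: cyclotomic}
\begin{gathered}
u^2=0,\qquad b_{\ell-1}a_{\ell-1}=\mu(u\otimes u)\sigma,\\
a_{j}a_{j+1}=0,\quad b_{j+1}b_j=0,\quad b_ja_j=a_{j+1}b_{j+1}\qquad(1\le j\le\ell-2)
\end{gathered}
\end{equation}
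in the leftmost position only, that is, after tensoring on the right with an arbitrary identity morphism. We define $W_k=\bigoplus_{|X|=|Y|=k}\cW(X,Y)$.
\end{defn}

\begin{Ex}
We have $W_1=\bR[u]/(u^2)$. The algebra $W_2$ has the quiver
$$ss\ \rightleftarrows\ t_\ell\ \rightleftarrows\ t_{\ell-1}\ \rightleftarrows\ \cdots\ \rightleftarrows\ t_1$$
with a loop $u$ at $ss$. It is the Brauer graph algebra of a line with $\ell$ edges and a loop attached at an end vertex of multiplicity $2$. In the basic algebra of $\fqH(2\delta)$ found in \cite{AP16}, the loop and the vertex of multiplicity $2$ lie at opposite ends of the line.
\end{Ex}

\section{Quiver Hecke algebras}

Put $\mathcal{Q}_{i,i+1}(y,z)=\mathcal{Q}_{i+1,i}(z,y)=y^{2/d_i}-z^{2/d_{i+1}}$, $\mathcal{Q}_{i,i}=0$, and $\mathcal{Q}_{i,j}=1$ otherwise. Since the Dynkin diagram is a tree, any other admissible choice gives isomorphic algebras by rescaling. For $\beta\in\rlQ^+$ of height $n$, the \emph{quiver Hecke algebra} $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the sequences $\nu\in I^n$ of weight $\beta$, commuting \emph{dots} $x_1,\dots,x_n$ which commute with the $e(\nu)$, and $\psi_1,\dots,\psi_{n-1}$. The relations are $\psi_re(\nu)=e(s_r\nu)\psi_r$, $\psi_r\psi_{r'}=\psi_{r'}\psi_r$ for $|r-r'|>1$, and
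\begin{gather*}
\psi_r^2e(\nu)=\mathcal{Q}_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})e(\nu),\\
(\psi_rx_m-x_{s_r(m)}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+1}}(\delta_{m,r+1}-\delta_{m,r})e(\nu),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+2}}
\tfrac{\mathcal{Q}_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})-\mathcal{Q}_{\nu_r,\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\nu).
\end{gather*}
It is graded by $\deg x_re(\nu)=(\alpha_{\nu_r}|\alpha_{\nu_r})$ and $\deg\psi_re(\nu)=-(\alpha_{\nu_r}|\alpha_{\nu_{r+1}})$, and it has an anti-involution fixing the generators. Its quotient by the elements $x_1^{\langle h_{\nu_1},\Lambda\rangle}e(\nu)$ is $R^\Lambda(\beta)$.

We allow divided powers $i^{(2)}$ in residue sequences. They stand for primitive idempotents of nilHecke algebras, with the grading shift for which $(i,i)\simeq q^{d_i}i^{(2)}\oplus q^{-d_i}i^{(2)}$. We write $f_\nu=\cdots f_{\nu_2}f_{\nu_1}$. The first three parts of the next theorem hold in every symmetrizable type.

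\begin{thm}\label{Thm: known}
Let $d=(\Lambda|\beta)-(\beta|\beta)/2$.
\begin{enumerate}
\item \cite{KK} The number of simple $R^\Lambda(\beta)$-modules is $\dim V(\Lambda)_{\Lambda-\beta}$, and $\dim_qe(\nu')R^\Lambda(\beta)e(\nu)=q^d\langle f_\nu v_\Lambda,f_{\nu'}v_\Lambda\rangle$. Here $\langle\ ,\ \rangle$ is the symmetric form on $V_q(\Lambda)$ with $\langle v_\Lambda,v_\Lambda\rangle=1$ for which $e_i$ and $f_i$ are adjoint.
\item \cite[Prop.3.10]{SVV} $R^\Lambda(\beta)$ has a symmetrizing form $\mathrm{Tr}$ of degree $-2d$.
\item \cite{CR, KK}, \cite[\S4]{AP14} The derived equivalence class of $R^\Lambda(\beta)$ depends only on the Weyl group orbit of $\Lambda-\beta$.
\item \cite[\S3]{AP16} In type $D^{(2)}_{\ell+1}$, for sequences without divided powers,
$$\dim e(\nu')\fqH(\beta)e(\nu)=\sum_\lambda2^{n(\lambda)}K(\lambda,\nu)K(\lambda,\nu').$$
\end{enumerate}
\end{thm}

We also need the Mackey theorem \cite{KL}. The restriction of an induced module $M_1\circ M_2\circ\cdots$ to $R(\gamma_1)\otimes R(\gamma_2)\otimes\cdots$ has a filtration indexed by the matrices $(\gamma_{mn})$ over $\rlQ^+$ whose row sums are the weights of the $M_m$ and whose column sums are the $\gamma_n$. A layer is obtained by restricting each $M_m$ according to its row, permuting the pieces, and inducing according to the columns.

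\section{Dimension formulas}

Define a symmetric $\ell\times\ell$ matrix by $c_{\ell\ell}=3$, $c_{jj}=2$ for $j<\ell$, $c_{j,j+1}=1$, and $c_{ij}=0$ for $|i-j|>1$. Give an entry of a matrix in $\Mat(X,Y)$ the following value. An entry $0$ has value $1$. An entry $1$ has value $2$ if the letters of its row and column are both short, and value $0$ otherwise. An entry $2$ between $t_i$ and $t_j$ has value $c_{ij}$. Let $N(X,Y)$ be the sum, over $\Mat(X,Y)$, of the product of the values of the entries.

\subsection{An upper bound for $W_k$}
\begin{prop}\label{Prop: upper}
We have $\dim\cW(X,Y)\le N(X,Y)$.
\end{prop}
\begin{proof}
Call $u$, $a_j$, $b_j$ and $a_jb_j$ \emph{labels}. For labels $g,g'$ we have
\begin{equation}\label{Eq: slide}
\tau(g\otimes g')=(g'\otimes g)\tau,\qquad \tau(g\otimes1)=\pm(1\otimes g)\tau^{\pm1}.
\end{equation}
The second formula is (A1) or (A2). For $g=g'=u$, the first follows from (A1) since $u\otimes1$ and $1\otimes u$ commute. In the other cases it follows from (A2), because every label other than $u$ has a long source or target, and $u$ passes through a crossing with a long letter.

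Let $U$ be the span of the morphisms
\begin{equation}\label{Eq: normal form}
f\,(g_1\otimes\cdots\otimes g_m\otimes1_Z)\,f'\qquad(f,f'\text{ in }\cP,\ g_r\text{ labels}).
\end{equation}
We claim that $U=\cW$. By (A1) and (A2), it suffices to show that $U$ is stable under left multiplication by $g\otimes1$, for $g=u,a_j,b_j$. Let $L$ be the source of $g$ and let $f$ be a standard basis element. If $f$ produces its first letter $L$ by a merge, the product is $0$ by (A3). Otherwise $f$ first brings one strand $L$ to the left by positive crossings, after splitting it off if necessary, and then applies some $1_L\otimes f''$, which commutes with $g\otimes1$. If the strand is split off from the target of some $g_r$, the product is $0$ by (A3). If it comes from $Z$, then \eqref{Eq: slide} puts the product in the form \eqref{Eq: normal form} with the new first label $g$. If it is the target of $g_r$, then \eqref{Eq: slide} moves $gg_r$ to the leftmost position. There it equals $0$, some $a_jb_j$, or $\mu(u\otimes u)\sigma$, by \eqref{Eq: cyclotomic} and (A3). The claim follows.

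By \eqref{Eq: slide}, we may assume that the middle term of \eqref{Eq: normal form} consists of three blocks: the labels $u$, the other labels, and $1_Z$. A \emph{division} of $X$ distributes its letters among three words $X^1,X^2,X^3$, where a letter $t$ may also be cut into two letters $s$ belonging to different words. By the standard basis, $f'$ is a sum of morphisms each of which performs a division, by a fixed morphism, and then acts within the three blocks. The same applies to $f$. Hence $\dim\cW(X,Y)\le\sum N_1N_2N_3$, where the sum is over the divisions of $X$ and $Y$, and $N_r$ is the dimension of the span of the morphisms $X^r\to Y^r$ arising from the $r$th block.

We have $N_3\le\dim\cP(X^3,Y^3)$. Next, $N_1=0$ unless $X^1$ and $Y^1$ consist of short letters. In that case $u^{\otimes m}$ commutes with $H_m$, so that
$$N_1\le\dim\,\bR\otimes_{H_{Y^1}}H_m\otimes_{H_{X^1}}\bR\le|\Mat(X^1,Y^1)|.$$
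In the second block, (A3) kills all standard basis elements other than braids. These pass through the labels, and the square of a crossing acts trivially on the labels by (P1) and (A2). Thus $N_2$ is at most the number of bijections between the letters of $X^2$ and $Y^2$ in which every pair carries a label other than $u$.

The resulting bound counts the matrices of $\Mat(X,Y)$ together with a distribution of each entry among the three blocks. An entry $1$ between short letters goes to the first or the third block. An entry $2$ between $t$ and $t$ is distributed as $(2,0,0)$, $(1,0,1)$ or $(0,0,2)$. An entry $2$ between equal long letters goes to the second or the third block, and an entry $2$ between $t_j$ and $t_{j\pm1}$ goes to the second. The total is $N(X,Y)$.
\end{proof}

\subsection{RoCK blocks}\label{Sec: RoCK}
Fix $k$ and put $k^*=\max(k,6)$. From now on all words have size at most $k^*$. Let $n_r=(k^*+1)^{\ell+1-r}$, for $1\le r\le\ell$, and define
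$$\phi\Bigl(\sum_ik_i\alpha_i\Bigr)=\sum_{r=1}^\ell n_r(k_r-k_{r-1}).$$
Then $\phi(\delta)=0$ and $\phi(\alpha_j)>0$ for $j\ne0$. For $0\le\gamma\le k^*\delta$, either $\gamma\in\Z\delta$ or $|\phi(\gamma)|>k^*$. Let $\kappa_0\in\weyl\Lambda_0$ be the element congruent to $\Lambda_0+\sum n_r\ep_r$ modulo $\Z\delta$. For $\gamma=\sum k_i\alpha_i$ we have $(\kappa_0|\gamma)=k_0+2\phi(\gamma)$. Hence
\begin{equation}\label{Eq: not weight}
\text{if $0\le\gamma\le k^*\delta$ and $\phi(\gamma)<0$, then $\kappa_0-\gamma$ is not a weight of $V$.}
\end{equation}
Put $\beta_0=\Lambda_0-\kappa_0$. We call $\fqH(\beta_0+k\delta)$ the \emph{RoCK block} of weight $k$.

A residue sequence of weight $n\delta$ is \emph{bad} if it has an initial segment of weight $\gamma$ with $\phi(\gamma)<0$. We identify letters with the sequences
\begin{align*}
s&=(\ell,\ell-1,\dots,0),\\
t_j&=(j,j+1,\dots,\ell-1,\ell^{(2)},\ell-1,\dots,j,(j-1)^{(2)},\dots,0^{(2)}),
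\end{align*}
and words with their concatenations. In particular $t=(\ell^{(2)},\dots,0^{(2)})$. In a sequence of weight $\delta$ other than $s$, some $j$ precedes $j+1$. Interchanging neighbouring entries which differ by more than $1$, we may then move $0,\dots,j$ to the front. Thus
\begin{equation}\label{Eq: delta}
\text{up to such moves, $s$ is the only sequence of weight $\delta$ which is not bad.}
\end{equation}

The algebra $\fqH(\beta_0)$ is a matrix algebra. Choose a homogeneous primitive idempotent $e_0$ in it, and for words of size $n$ define
$$\cB(X,Y)=(e_0\otimes e(Y))\,\fqH(\beta_0+n\delta)\,(e_0\otimes e(X)).$$
By Theorem \ref{Thm: known}(2), $\mathrm{Tr}$ pairs the degree $d$ part of $\cB(X,Y)$ perfectly with the degree $2n-d$ part of $\cB(Y,X)$. By Theorem \ref{Thm: known}(1) at $q=1$, we have $\dim\cB(X,Y)=\langle f_Xv,f_Yv\rangle$, where $v\in V_{\kappa_0}$ has norm $1$.

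\begin{lemma}\label{Lem: local dim}
We have $\dim\cB(s,s)=2$ and $\dim\cB(t_i,t_j)=c_{ij}$.
\end{lemma}
\begin{proof}
Let $\rho$ have the parts $r+mh$, for $1\le r\le\ell$ and $0\le m<n_r$. By \eqref{Eq: wt}, it is the unique smallest diagram with weight in $\kappa_0+\Z\delta$, so that it is the only diagram of weight $\kappa_0$. Theorem \ref{Thm: known}(4) gives
$$\langle f_\nu v,f_{\nu'}v\rangle=\sum_\lambda2^{n(\lambda)-n(\rho)}K(\lambda/\rho,\nu)K(\lambda/\rho,\nu').$$
The only diagram of weight $\kappa_0-\delta$ is $\rho\cup\{\ell+1\}$. It has one skew tableau, whose residue sequence is $s$, and the power of $2$ is $2^1$.

The diagrams of weight $\kappa_0-2\delta$ are $\lambda^0=\rho\cup\{h\}$ and, for $1\le r\le\ell$, the diagram $\lambda^r$ obtained by adding $h$ to the largest part congruent to $r$. The powers of $2$ are $8$ for $\lambda^0$ and $16$ for the others. In a skew tableau, a part grows from $c-1$ to $c$ exactly once for each of $h$ consecutive values of $c$. The step to $c+1$ precedes the step to $c$ if $c$ is a part of $\rho$, and follows it otherwise. Hence the tableaux for $\lambda^r$ $(r\ge1)$ correspond to the shuffles of $(r,\dots,\ell,\ell,\dots,0)$ and $(r-1,\dots,1)$, followed by $0$. Those for $\lambda^0$ correspond to $\ell$ followed by a shuffle of $(\ell-1,\dots,0)$ and $(\ell,\dots,0)$.

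The sequence $t_j$ with its divided powers expanded therefore occurs $2^{j-1}$ times for $r=j,j+1$, and $2^\ell$ times for $(r,j)=(0,\ell)$. It does not occur otherwise. Dividing by $2^{j+1}$ for the divided powers, we get the coefficients $\frac14$ and $\frac12$, and the result follows.
\end{proof}

\begin{thm}\label{Thm: dimension}
We have $\dim\cB(X,Y)=N(X,Y)$.
\end{thm}
\begin{proof}
Write $\n^-=\n_+\oplus\n_0\oplus\n_-$, placing $\g_{-\alpha}$ according to the sign of $\phi(\alpha)$. The projection
$$\pi:U(\n^-)=U(\n_+)U(\n_0)U(\n_-)\longrightarrow U(\n_0)$$
is a homomorphism of coalgebras. If $f$ has weight $-m\delta$, then $f-\pi(f)\in U(\n^-)\n_-$. So $f$ and $\pi(f)$ agree on $V_{\kappa_0-n\delta}$, for $m+n\le k^*$, by \eqref{Eq: not weight}. In this range $\n_0$ consists of imaginary root spaces. The adjoint of an element of $\g_{-m\delta}$ kills $v$, and its commutators with imaginary root vectors act by scalars. Therefore $(f,f')\mapsto\langle fv,f'v\rangle$ is a Hopf pairing on $U(\n_0)$ in this range.

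By \eqref{Eq: delta}, $\pi(f_\nu)=0$ for every $\nu\ne s$ of weight $\delta$. For $j<\ell$, the sequence $t_j$ does not begin with $\ell$, so that it is not a shuffle of two copies of $s$. Hence $\pi(f_s)$ and $\pi(f_{t_j})$ $(j<\ell)$ are primitive, while the coproduct of $\pi(f_t)$ has the one extra term $\pi(f_s)\otimes\pi(f_s)$. Expanding the Hopf pairing of two products gives a sum over $\Mat(X,Y)$, whose factors are those of Lemma \ref{Lem: local dim}.
\end{proof}

\section{The semicuspidal category}

Let $C(n\delta)$ be the quotient of $R(n\delta)$ by the idempotents of bad sequences, and put $\cC(X,Y)=e(Y)C(n\delta)e(X)$. A concatenation with a bad factor is bad, so that $\cC$ is monoidal within our range of sizes. The anti-involution gives degree preserving isomorphisms $\cC(X,Y)\simeq\cC(Y,X)$. In this section we construct a monoidal functor $\cA\to\cC$. The next lemma, the analogue of a step in \cite{Ev}, explains why this is useful.

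\begin{lemma}\label{Lem: C to B}
The map $f\mapsto e_0\otimes f$ is a full functor $\cC\to\cB$. Its kernel is stable under $f\mapsto f\otimes1_Y$.
\end{lemma}
\begin{proof}
It is well-defined by \eqref{Eq: not weight}, and the last assertion is clear. By the basis theorem for $R(\beta_0+n\delta)$, it suffices to show that a minimal double coset representative which exchanges a segment of weight $\gamma\ne0$ between $\beta_0$ and $n\delta$ gives zero. Otherwise both $\kappa_0\pm\gamma$ are weights of $V$. Comparing norms gives $(\gamma|\gamma)=(\kappa_0|\gamma)=0$, which forces $\gamma=0$.
\end{proof}

\subsection{The Mackey filtration}
Let $\Delta_X=C(n\delta)e(X)$. A shuffle of sequences which are not bad is not bad. Hence $\Delta_{XY}=\Delta_X\circ\Delta_Y$.

\begin{lemma}\label{Lem: small}
\begin{enumerate}
\item $C(\delta)=\cC(s,s)$ is the algebra $D=\bR[y,z]/(y^2-z^2)$, where $y$ and $z$ are the dots of residues $0$ and $\ell$.
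\item $\cC(ss,t_j)=0$ for $j<\ell$. The spaces $\cC(ss,t)$ and $\cC(t,ss)$ are free over $D\otimes D$ on elements $\mu$ and $\sigma$ of degree $0$.
\item $\cC(t_i,t_j)$ lies in even non-negative degrees, and it is $0$ if $|i-j|>1$. Its lowest nonzero component is one-dimensional, of degree $0$ if $i=j$ and of degree $2$ if $|i-j|=1$.
\item The degree $2$ part of $\cC(t,t)$ is spanned by the sum of the dots of residue $0$ and the sum of the dots of residue $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{Eq: delta}, only $e(s)$ survives. So all $\psi_r$ vanish, and the relations which remain are $\mathcal{Q}_{i,i+1}=0$.

(2) We have $\cC(ss,t_j)=e(t_j)(\Delta_s\circ\Delta_s)$, which is $0$ for $j<\ell$. The sequence $(\ell,\ell,\dots,0,0)$ is a shuffle of $s$ and $s$ in $2^{\ell+1}$ ways, and the graded number of these shuffles is $\prod_i(q^{d_i}+q^{-d_i})$. Hence the summand for $t$ is graded free of rank $1$.

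(3) Put $e=1\otimes e(0^{(2)})$. Then $eR(2\delta)e=R(2\ep_1)\otimes\bR[y_1,y_2]^{\mathfrak{S}_2}$, where $y_1,y_2$ are the last two dots. A sequence of weight $2\delta$ which does not end in $0$ is bad. Move the last entry $i$ of a sequence $\nu$ of weight $2\ep_1$ past the two zeros and back. We find that, in $eC(2\delta)e$, we have $e(\nu)=0$ if $i\ne1$, and $(x-y_1^2)(x-y_2^2)e(\nu)=0$ if $i=1$, where $x$ is the dot on that entry. Modulo symmetric polynomials of positive degree, $eC(2\delta)e$ is therefore a quotient of the mirror image of $R^{2\ep_1}(2\ep_1)$ of finite type $B_\ell$.

We apply Theorem \ref{Thm: known}(1) to this algebra, for which $d=4$. The weights $\sum m_r\ep_r$ of $V_q(2\ep_1)$ satisfy $\sum|m_r|\le2$, and they have multiplicity one when equality holds. Put $[2]=q^2+q^{-2}$. Read backwards without its zeros, $t_j$ gives a vector $v_j$, and each of its steps is applied to the highest vector of a root string. For $j<\ell$ we get $v_j=f_jv'_j$, where $v'_j$ has weight $\ep_j-\ep_{j+1}$ and norm $[2]$. We get $v_\ell=f_\ell^{(2)}v'_\ell$, where $v'_\ell$ has weight $2\ep_\ell$ and norm $1$. Thus the norm of $v_j$ is $[2]^2$, or the Gaussian binomial coefficient $\binom42_q$ if $j=\ell$, and $q^4\langle v_j,v_j\rangle\in1+q^2\Z[q^2]$.

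For $i\ne j$ we have $\langle v_i,v_j\rangle=\langle e_jv'_i,e_iv'_j\rangle$, where $e_\ell$ is to be read as $e_\ell^{(2)}$. If $|i-j|>1$, these two vectors vanish for weight reasons. If $|i-j|=1$, both have norm $[2]$ and they lie in a one-dimensional weight space, so that $q^4\langle v_i,v_j\rangle=q^2+q^6$. This proves the upper bounds. The lowest components are nonzero by Lemmas \ref{Lem: local dim} and \ref{Lem: C to B}, since duality places $\cB(t_j,t_{j\pm1})$ in degree $2$.

(4) The algebra $e(t)R(2\delta)e(t)$ is a tensor product of rings of symmetric polynomials, one for each residue.
\end{proof}

Let $\psi_{X,Y}:XY\to YX$ be given by the permutation which interchanges the two blocks. It has degree $0$ because $(\delta|\delta)=0$.

\begin{prop}\label{Prop: Mackey}
The space $\cC(X,Y)$ has a filtration indexed by $\Mat(X,Y)$. A layer is $0$ if an entry $1$ lies in the row or the column of a long letter. Otherwise it is the tensor product of a copy of $D$ for each entry $1$ and of $\cC(t_i,t_j)$ for each entry $2$ between $t_i$ and $t_j$. A tensor $f$ in a layer is represented by a composite
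$$(\text{merges})\,(\text{crossings $\psi$ of letters})\,f\,(\text{splits}).$$
\end{prop}
\begin{proof}
Apply the Mackey theorem to $e(Y)(\Delta_{X_1}\circ\Delta_{X_2}\circ\cdots)$. In a nonzero layer we have $\phi(\gamma_{m1}+\cdots+\gamma_{mn})\ge0$ for all $m,n$. The sum of these numbers over $m$ is $0$. Hence every $\gamma_{mn}$ is a multiple of $\delta$, and Lemma \ref{Lem: small}(1),(2) describe the layers.
\end{proof}

In particular, $\cC$ and $\cB$ are non-negatively graded. For $f:X\to X'$ and $g:Y\to Y'$, the Mackey theorem gives
\begin{equation}\label{Eq: leading}
\psi_{X',Y'}(f\otimes g)\equiv(g\otimes f)\psi_{X,Y}
\end{equation}
modulo \emph{lower terms}, by which we mean the layers where some part of $X$ goes to $Y'$. If the four words are letters, there are two kinds of lower terms. The first kind is $\cC(X,Y')\otimes\cC(Y,X')$. The second kind involves a split. It occurs only if all four letters are short, and all its tensor factors are copies of $D$.

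\subsection{Short letters}
For $f\in D$, we write $f_r$ for $f$ acting on the $r$th letter of $s^n$. By Lemma \ref{Lem: local dim} and duality, $\cB(s,s)$ has graded dimension $1+q^2$. Replacing $z$ by $-z$ if necessary, we may assume that $u=y+z$ is nonzero in $\cB$. Put $\bar u=y-z$.

\begin{lemma}\label{Lem: Hecke}
After multiplying all $\psi_{X,Y}$ by $\eta^{-|X||Y|}$, for a suitable $\eta\in\bR^\times$, and rescaling $\sigma$, the element $T=\psi_{s,s}-1$ satisfies the braid relation and
$$\sigma\mu=1+T,\quad\mu\sigma=0,\quad Tu_1T=-u_2,\quad T^{-1}\bar u_1T^{-1}=-\bar u_2.$$
\end{lemma}
\begin{proof}
Write $\psi=\psi_{s,s}$. By Proposition \ref{Prop: Mackey}, $\cC(ss,ss)$ is free over $D\otimes D$ on $1$ and $\psi$. The element $\psi$ factors through $(\ell,\ell,\dots,0,0)$, which is a sum of shifts of $t$. By degrees, $\psi$ is a nonzero multiple of $\sigma\mu$. If the scalar $\mu\sigma$ were nonzero, then $1_t$ would factor through $ss$, and Lemma \ref{Lem: small}(2) would give $\cC(t,t_{\ell-1})=0$, contrary to Lemma \ref{Lem: small}(3). Hence $\mu\sigma=0$ and $\psi^2=0$.

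By \eqref{Eq: leading}, $F=\psi y_1-y_2\psi$ and $G=\psi z_1-z_2\psi$ are linear forms in $D\otimes D$. Since $y^2=z^2$, we have an identity of polynomials
$$F\,(y_1+y_2)-G\,(z_1+z_2)=\zeta(y_1^2-z_1^2)+\zeta'(y_2^2-z_2^2).$$
Setting $y_2=-y_1$ and $z_2=-z_1$ gives $\zeta'=-\zeta$. By unique factorization,
$$F=\zeta(y_1-y_2)+\eta(z_1+z_2),\qquad G=\zeta(z_1-z_2)+\eta(y_1+y_2)$$
for some $\eta\in\bR$. As $y_1+y_2$ is central, $0=\psi^2y_1=\psi F-F\psi$. The coefficient of $\psi$ here is $2\zeta(y_2-y_1)$, so that $\zeta=0$.

Suppose that $\eta=0$. If $f,g\in D$ have total degree $4$, then $fg$ vanishes in $\cB$, and we have in $\cB(ss,ss)$
$$\mathrm{Tr}(\psi f_1g_2)=\mathrm{Tr}(g_1\psi f_1)=\mathrm{Tr}(\psi(fg)_1)=0.$$
Since $\psi^2=0$ as well, $\psi$ vanishes in $\cB$. Then $\cB(ss,ss)$ is a quotient of $D\otimes D$, and its dimension is at most $1+4+1$ by duality. But $N(ss,ss)=8$. Thus $\eta\ne0$. After rescaling, $\psi u_1-u_2\psi=u_1+u_2$ and $\psi\bar u_1-\bar u_2\psi=-\bar u_1-\bar u_2$. As $T^{-1}=-\psi-1$, these are the two required formulas.

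Finally, let $E=T_1T_2T_1-T_2T_1T_2$. Using $T_ru_r=-u_{r+1}T_r^{-1}$ and $T_r^{-1}=-T_r-2$, we compute
$$Eu_1=u_3(T_1T_2^{-1}T_1^{-1}-T_2^{-1}T_1^{-1}T_2)=u_3E.$$
The same computation in reverse order gives $Eu_3=u_1E$. Expand $E$ in the basis of Proposition \ref{Prop: Mackey}. If $E\ne0$, then a permutation of maximal length occurring in it must interchange $1$ and $3$. But the longest element of $\mathfrak{S}_3$ does not occur. Hence $E=0$.
\end{proof}

\begin{prop}\label{Prop: short}
On words in short letters, the degree zero part of $\cC$ is isomorphic to $\cS$ as a monoidal category. For short $Y$, the relation {\rm(A1)} holds, and so does the relation obtained from it by replacing $u$ with $\bar u$ and $\tau$ with the inverse braiding.
\end{prop}
\begin{proof}
We first show that $f\mapsto f\mu_X$ is injective on $\cC(X,Y)$ in degrees at most $2$, for short words $X,Y$. By the anti-involution, we may instead compose with the splits of all the letters $t$ of $Y$. This respects the Mackey filtration for restriction to the letters of $Y$. On a layer it is a tensor product of identities and of the maps $\cC(ss,t)\to\cC(ss,ss)$ and $\cC(t,t)\to\cC(t,ss)$ given by $\sigma$. The former is injective because $\sigma\mu=\psi_{s,s}$. The latter is injective in degrees at most $2$ by Lemma \ref{Lem: small}, since $(y_1+y_2)\sigma$ and $(z_1+z_2)\sigma$ are linearly independent.

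By Proposition \ref{Prop: Mackey}, the degree zero part $\cC_0(X,Y)$ has dimension $|\Mat(X,Y)|$. With Lemma \ref{Lem: Hecke}, it follows that $\cC_0(s^n,s^n)=H_n$ and $\cC_0(s^n,X)=\mu_XH_n\simeq M_X$. The functor $\cC_0\to\cS$ given by $X\mapsto\cC_0(s^n,X)$ is faithful by the first paragraph, and so it is an isomorphism by dimension. It is monoidal, because on both sides a morphism $f$ is determined by any $g\in H_n$ with $f\mu_X=\mu_Yg$.

The relations for $Y=s$ are in Lemma \ref{Lem: Hecke}. Those for $Y=t$ hold after composition with $\mu\otimes1$, by \eqref{Eq: braiding}, and hence they hold.
\end{proof}

We identify $\cS$ with its image. Substitute $T=\psi_{s,s}-1$ and $T^{-1}=-\psi_{s,s}-1$ in \eqref{Eq: braiding} and in its inverse, and compare top layers using \eqref{Eq: leading}. For short letters we obtain, modulo lower terms,
\begin{equation}\label{Eq: tau psi}
\tau_{X,Y}\equiv\psi_{X,Y},\qquad\tau_{Y,X}^{-1}\equiv(-1)^{|X||Y|}\psi_{X,Y}.
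\end{equation}

\subsection{Long letters}
Choose nonzero elements $a_j\in\cC(t_{j+1},t_j)$ and $b_j\in\cC(t_j,t_{j+1})$ of degree $2$, and call them \emph{edges}. They span the corresponding spaces of $\cB$. By duality, $a_jb_j$ and $b_ja_j$ are nonzero in $\cB$, and hence in $\cC$.

For distinct letters $X,Y$ of which at least one is long, put $\tau_{X,Y}=\psi_{X,Y}$. For $j<\ell$, put $\tau_{t_j,t_j}=\psi_{t_j,t_j}+\zeta_j$, where $\zeta_j\in\bR$.

\begin{prop}\label{Prop: functor}
For suitable $\zeta_j$, these morphisms define a monoidal functor $\cA\to\cC$.
\end{prop}
\begin{proof}
Relation (A3) follows from Lemma \ref{Lem: small}(2). The split $\sigma$ and the elements of $D$ pass through crossings with a long letter, because \eqref{Eq: leading} has no lower terms in these cases. In particular, (A1) holds for all $Y$.

We turn to (A2). For $e:X\to X'$ and a letter $Y$, define
$$\partial(e,Y)=\tau(e\otimes1_Y)-(1_Y\otimes e)\tau,\qquad\partial'(Y,e)=\tau(1_Y\otimes e)-(e\otimes1_Y)\tau.$$
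Let $e$ be an edge. By \eqref{Eq: leading} and \eqref{Eq: tau psi}, these are lower terms of degree $2$, and they are of the first kind since $X$ or $X'$ is long. By Lemma \ref{Lem: small}(3), they vanish unless $Y$ is $X$ or $X'$, and there are scalars such that
\begin{align*}
\partial(e,X')&=\din(e)\,e\otimes1,&\partial'(X',e)&=\din'(e)\,1\otimes e,\\
\partial(e,X)&=\dout(e)\,1\otimes e,&\partial'(X,e)&=\dout'(e)\,e\otimes1.
\end{align*}
For a second edge $f:Y\to Y'$, computing $\tau(e\otimes f)-(f\otimes e)\tau$ in two ways gives
$$\partial(e,Y')(1\otimes f)+(1\otimes e)\partial'(X,f)=\partial'(X',f)(e\otimes1)+(f\otimes1)\partial(e,Y).$$
We take for $f$ the edge $e$, the edge $e^*$ opposite to $e$, and an edge $f\ne e$ with the same target as $e$. Since $ee^*$ and $e^*e$ are nonzero, we obtain respectively
\begin{itemize}
\item[(i)] $\din(e)+\dout'(e)=\din'(e)+\dout(e)$,
\item[(ii)] $\dout(e)=-\din'(e^*)$ and $\dout'(e^*)=-\din(e)$,
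\item[(iii)] $\din(e)=\din'(f)$.
\end{itemize}

Let $a=a_{\ell-1}$. As $\sigma$ passes through all crossings, $(\sigma\otimes1)\partial(a,t)=\partial(a,ss)(1\otimes\sigma)=0$. Since $\sigma\otimes a\ne0$, we get $\dout(a)=0$, and likewise $\dout'(a)=0$. By (ii), (A2) holds for $Y=t$. Suppose that it holds for $Y=t_{j+1}$. Then $\din(a_j)=\din'(a_j)$ by (i). A change of $\zeta_j$ adds the same constant to both, and we choose $\zeta_j$ so that they vanish. By (iii) and (ii), (A2) holds for $Y=t_j$. This proves (A2).

The sign in \eqref{Eq: tau psi} is $1$ when $X=t$. So the argument for $a$ also applies to the inverse braiding of $\cS$, and it gives
\begin{equation}\label{Eq: inverse}
\tau_{t_{\ell-1},Y}(a\otimes1)=(1\otimes a)\tau_{Y,t}^{-1}\qquad(Y=s,t).
\end{equation}

It remains to prove (P1)--(P3). By Proposition \ref{Prop: Mackey}, composing with $a_j$ on one letter $t_j$ of the source is injective on morphisms of degree $0$. By (A2), each of these relations for a strand $t_j$ therefore follows from the same relation with that strand replaced by $t_{j+1}$. This reduces (P2) and (P3) to relations in $\cS$. For (P1), \eqref{Eq: inverse} and (A2) give $\tau_{Y,t_{\ell-1}}\tau_{t_{\ell-1},Y}(a\otimes1)=a\otimes1$ for short $Y$. The degree zero endomorphisms of $Yt_{\ell-1}$ are scalars, so that the two crossings are mutually inverse. Descending first on the long letter and then from $Y=t$, we obtain (P1) in general.
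\end{proof}

\section{Derived equivalence classes}

We now study the composite $\Phi:\cA\to\cC\to\cB$.

\subsection{Weights one and two}
\begin{lemma}\label{Lem: weight two}
The image of $\Phi$ contains $\cB(s,s)$ and all $\cB(t_i,t_j)$. After rescaling the $a_j$, the functor $\Phi$ factors through $\cW$.
\end{lemma}
\begin{proof}
We know that $\cB(s,s)$ has the basis $1,u$, and that $u^2=0$ in $\cB$. By Lemmas \ref{Lem: local dim} and \ref{Lem: small} and duality, the graded dimensions of $\cB(t_j,t_{j\pm1})$, $\cB(t_j,t_j)$ $(j<\ell)$ and $\cB(t,t)$ are $q^2$, $1+q^4$ and $1+q^2+q^4$. The components of degree $4$ are spanned by any of the products $a_jb_j$, $b_ja_j$ which lie in them.

Let $\gamma=\mu u_1\sigma$. In $\cB$, the element $\bar u_1$ is a multiple of $u_1$. By Lemmas \ref{Lem: small}(2) and \ref{Lem: Hecke}, $\cB(t,ss)$ is thus generated from $\sigma$ by $T$ and $u_1$. If $\gamma$ vanished in $\cB$, then $(1+T)u_1\sigma=0$, and $\sigma,u_1\sigma$ would span $\cB(t,ss)$. This contradicts $N(t,ss)=4$. So $\gamma$ spans the degree $2$ part of $\cB(t,t)$, and $\gamma^2\ne0$ by duality. Since $(1+T)u_1\sigma=(u_1+u_2)\sigma$, we have $\gamma^2=\mu(u\otimes u)\sigma$ in $\cB$.

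Rescaling $a_{\ell-1},\dots,a_1$ in turn, we obtain \eqref{Eq: cyclotomic}. By Lemma \ref{Lem: C to B}, these relations persist after tensoring on the right.
\end{proof}

\subsection{Fullness}
\begin{prop}\label{Prop: full}
The functor $\Phi$ is full.
\end{prop}
\begin{proof}
Call a morphism of $\cC$ \emph{good} if its image in $\cB$ lies in the image of $\Phi$. Good morphisms are closed under linear combination, composition and $f\mapsto f\otimes1$. By Proposition \ref{Prop: Mackey}, it suffices to show that $1_Y\otimes g$ is good for every word $Y$ and every homogeneous $g$ in $D$ or $\cC(t_i,t_j)$.

We have $1_Y\otimes\bar u=\pm\tau^{-1}(\bar u\otimes1_Y)\tau^{-1}$, and $\bar u$ is good. This settles the case $g\in D$.

For $g\in\cC(t_i,t_j)$, we use induction on the degree of $g$ and then on the length of $Y$. If $Y$ is empty, we apply Lemma \ref{Lem: weight two}. Let $Y=Y'Z$ with $Z$ a letter. Then $1_{Y'}\otimes\tau(g\otimes1_Z)$ is good by induction, and $\partial(g,Z)$ is a sum of lower terms. After tensoring on the left with $1_{Y'}$, those of the second kind are good by the case of $D$, and the terms $f\otimes f'$ with $\deg f>0$ are good by induction. If $Z\ne t_i$, there are no other terms, and we are done because $\tau$ is invertible.

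If $Z=t_i$, there remains a term $1\otimes\theta(g)$, where $\theta$ is a degree preserving linear operator on $\cC(t_i,t_j)$. So $(1_Y\otimes g)(1_{Y'}\otimes\tau)+1_Y\otimes\theta(g)$ is good. Applying this to $\theta(g)$ as well, we see that
$$(1_Y\otimes g)(1_{Y'}\otimes\tau^2)-1_Y\otimes\theta^2(g)$$
is good. We will show that $\theta^2(g)$ is a sum of morphisms which factor through $ss$. Then it is $0$ or lies in $\mu(D\otimes D)\sigma$, and the case of $D$ completes the proof.

Let $\overline{\cC}$ be the quotient of $\cC$ by all words which contain $s$. The quotient $\overline\Delta$ of $\Delta_Z$ by the submodule generated by $e(ss)\Delta_Z$ has zero restriction to $R(\delta)\otimes R(\delta)$. By the Mackey theorem, $\overline\Delta^{\circ3}$ is killed by every word containing $s$, and we obtain
\begin{equation}\label{Eq: bar}
\overline{\cC}(ZZZ,ZZt_j)=\bigoplus_{w\in\mathfrak{S}_3}\bigl(\overline{\cC}(Z,Z)\otimes\overline{\cC}(Z,Z)\otimes\overline{\cC}(Z,t_j)\bigr)\tau_w.
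\end{equation}
Moreover $\tau_{Z,Z}^2=1$ in $\overline{\cC}$. For long $Z$ this is (P1). For $Z=t$, write $\tau^2-1$ as a combination of $1$, $\tau$ and the standard basis element which factors through $s^4$. Left multiplication by $a_{\ell-1}\otimes1$ kills $\tau^2-1$ and the third element, and it sends $1$ and $\tau$ to linearly independent elements. So their coefficients vanish.

Use subscripts for positions, and let $M=\tau_2\tau_1g_1-g_3\tau_2\tau_1$. The braid relation gives $\tau_1M=M\tau_2$. We compute in \eqref{Eq: bar} modulo the terms of positive degree in the first two tensor factors. These form a subspace stable under left multiplication by $\tau_1$ and right multiplication by $\tau_2$. We have
\begin{align*}
M&=\tau_2(\partial(g,Z)\otimes1)+(1\otimes\partial(g,Z))\tau_1\\
&\equiv\tau_2\,\theta(g)_2+\theta(g)_3\tau_1\equiv\theta(g)_3(\tau_1+\tau_2)+\theta^2(g)_3.
\end{align*}
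Since $\tau_1^2=\tau_2^2=1$, we get $0=\tau_1M-M\tau_2\equiv\theta^2(g)_3(\tau_1-\tau_2)$. By \eqref{Eq: bar}, $\theta^2(g)$ vanishes in $\overline{\cC}$, as desired.
\end{proof}

\subsection{The algebra $\fqH(\beta)$}
\begin{thm}\label{main theorem}
Let $\ell\ge2$, $k\ge0$ and $p\ne2$, and let $\fqH(\beta_0+k\delta)$ be the RoCK block of type $D^{(2)}_{\ell+1}$ defined in \S\ref{Sec: RoCK}.
\begin{enumerate}
\item As a graded algebra, $W_k$ is isomorphic to the endomorphism algebra of the projective module $\bigoplus_{|X|=k}(e_0\otimes e(X))\fqH(\beta_0+k\delta)$. In particular, $W_k$ is symmetric and $\dim\cW(X,Y)=N(X,Y)$.
\item Suppose that $p=0$ or $2p>k$. Then $\fqH(\beta_0+k\delta)$ is graded Morita equivalent to $W_k$, and for every $\kappa\in\weyl\Lambda_0$ the finite quiver Hecke algebra $\fqH(\Lambda_0-\kappa+k\delta)$ is derived equivalent to $W_k$.
\end{enumerate}
\end{thm}
\begin{proof}
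By Lemma \ref{Lem: weight two} and Proposition \ref{Prop: full}, $\Phi$ induces surjections $\cW(X,Y)\to\cB(X,Y)$. They are bijective by Proposition \ref{Prop: upper} and Theorem \ref{Thm: dimension}. This proves (1).

For (2), we count simple modules. The relations added to $\cP$ have positive degree, so that $W_k$ has the same simple modules as $\bigoplus_{|X|=|Y|=k}\cP(X,Y)$. This algebra is Morita equivalent to
$$\bigoplus_{a+2(b_1+\cdots+b_{\ell-1})=k}S'(a)\otimes\bR\mathfrak{S}_{b_1}\otimes\cdots\otimes\bR\mathfrak{S}_{b_{\ell-1}},$$
where $S'(a)$ is the truncation of $S_{-1}(a,a)$ to the weights whose entries are at most $2$. The group algebras are semisimple by the assumption on $p$.

By Steinberg's tensor product theorem \cite[\S3.2]{Do}, every simple $S_{-1}(a,a)$-module is the tensor product of a simple module $L(\lambda)$, with $\lambda$ $2$-restricted, and the Frobenius twist of a simple polynomial $GL_a$-module $L'$ of degree at most $k/2$. Both $L(\lambda)$ and $L'$ have a weight with entries $0$ and $1$: the first by \cite[\S4.3]{Do}, and the second by the assumption on $p$. We may choose these weights with disjoint supports, and the Frobenius twist doubles the second. Hence $S'(a)$ is Morita equivalent to $S_{-1}(a,a)$, and its simple modules are labeled by the partitions of $a$.

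The number of simple $W_k$-modules is thus the coefficient of $z^k$ in \eqref{Eq: mult}. By Theorem \ref{Thm: known}(1), it equals the number of simple $\fqH(\beta_0+k\delta)$-modules. So the projective module in (1) is a generator. The last assertion follows from Theorem \ref{Thm: known}(3).
\end{proof}

We close with three remarks. Firstly, the proof of Proposition \ref{Prop: upper} shows that $\cW(s^k,s^k)$ is generated by $H_k$ and $u_1$, and its dimension is $2^kk!$. Hence it is the Ariki-Koike algebra \cite{AK} with $q=-1$ and cyclotomic relation $u_1^2=0$. In every characteristic other than $2$, this algebra occupies the place of the wreath product $\bR[x]/(x^2)\wr\mathfrak{S}_k$.

Secondly, under the assumption of Theorem \ref{main theorem}(2), the degree zero part of $W_k$ is quasi-hereditary, although it is not semisimple for $k\ge2$. By Yamaura's theorem \cite{Ya}, the stable category of graded modules over the RoCK block therefore has a tilting object, also in the wild case.

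Thirdly, if $0<2p\le k$, then $\bR\mathfrak{S}_p$ occurs in the count above and has too few simple modules, so that the projective module of Theorem \ref{main theorem}(1) is not a generator. By analogy with \cite{EK}, we expect that strands of arbitrary thickness supply the missing projective modules, but we have not proved this.

\end{document}
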